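\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{\bf The Thomas--Fermi ground state to all orders\\ in a general potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We expand the ground state of the defocusing Gross--Pitaevskii equation to all
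orders in the Thomas--Fermi limit, for an arbitrary smooth potential, in every
dimension and for every power nonlinearity. One series, built from the
Hastings--McLeod profile and the derivatives of the potential, covers the bulk,
the boundary layer and the exterior, with sharp pointwise bounds on the
remainder. It breaks down only near critical points of the potential that lie
on the edge of the cloud. At Morse critical points we supply a second series,
and an example shows that no local expansion exists in general. As an
application, we prove that the oscillation frequencies of the cubic ground state
converge to Stringari's hydrodynamic frequencies, and we compute the first
correction.
\end{abstract}

\section{Introduction}

In mean-field theory, a trapped repulsive Bose gas is governed by the
Gross--Pitaevskii equation
\begin{equation}\label{GP}
iu_t+\eps^2\Delta u+a(x)u-|u|^{p-1}u=0,\qquad x\in\R^d .
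\end{equation}
The smooth function $a$ is the chemical potential minus the trapping potential,
and $\eps>0$ is small. We allow every $d\ge1$ and $p>1$, the usual case being
$p=3$, and we put $\sigma=1/(p-1)$. A ground state is a finite-energy solution of
\begin{equation}\label{stat}
\eps^2\Delta\eta_\eps+a(x)\eta_\eps-\eta_\eps^p=0,\qquad \eta_\eps>0 .
\end{equation}

As $\eps\to0$, the ground state approaches the Thomas--Fermi profile
$a_+^\sigma$, which is singular on $\Gamma=\{a=0\}$. For $p=3$, this convergence
was estimated by Aftalion, Alama \& Bronsard \cite{AAB} and by Ignat \& Millot
\cite{IM}. Dalfovo, Pitaevskii \& Stringari \cite{DPS} found formally that the
singularity is resolved in a layer of width $\eps^{2/3}$ by the equation
\begin{equation}\label{PII}
\nu''(t)+t\nu(t)-\nu^p(t)=0,\qquad t\in\R ,
\end{equation}
which is the Painlev\'e-II equation when $p=3$. The relevant solution, with
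$\nu\sim t^\sigma$ at $+\infty$ and $\nu\to0$ at $-\infty$, is that of Hastings
\& McLeod \cite{HM}.

Two rigorous results are closest to ours, both for $p=3$. Gallo \& Pelinovsky
\cite[Theorem 1]{GP2} obtained a uniform expansion to all orders for
$a=1-|x|^2$ and $d\le3$. Their proof uses the radial symmetry. Gallo \cite{G}
observed that their normalized remainder is bounded, and deduced expansions of
the energy. Karali \& Sourdis \cite{KS} removed the symmetry. They work in the
plane (they note that this is not essential), assume that $\nabla a\ne0$ on
$\Gamma$, and prove with error estimates that $\nu$ gives the leading term in the
layer. We know of no expansion to all orders in a non-radial trap, even a
harmonic one, and of none where $\nabla a$ vanishes on $\Gamma$.

Our main result (Theorem \ref{T1} in Section \ref{S2}) is an expansion to all
orders which assumes only that $a$ is smooth. For $p=3$ and $\nabla a\neq0$ on
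$\Gamma$, it gives, on every compact set,
\[
\eta_\eps(x)=\eps^{1/3}\sum_{n=0}^N\eps^{2n/3}\nu_n(x,y)
+\cO\Big(\eps^{1+2N/3}\jp{y}^{-(N+3)/2}e^{-cy_-^{3/2}}\Big),\qquad
y=\frac{a(x)}{\eps^{2/3}} .
\]
For general $a$, it holds wherever $|a|+(\eps|\nabla a|)^{2/3}\ge\eps$, with an
explicit local small parameter. The excluded set shrinks to the critical points
of $a$ on $\Gamma$. In Section \ref{S3} we expand $\eta_\eps$ near such points in
powers of $\eps^{1/2}$ (Theorem \ref{T2}). The two theorems together determine
$\eta_\eps$ everywhere, modulo every power of $\eps$, for every Morse function
$a$. Some condition of this kind is necessary (Remark \ref{nonlocal}). At the
critical points not covered by Theorem \ref{T2} we prove only that
$\eta_\eps=\cO(\eps^\sigma)$. All our series are asymptotic, and we make no claim
about their convergence.

Section \ref{S4} concerns the frequencies $\eps\sqrt{\gamma}$ of small
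oscillations about the ground state for $p=3$. Stringari \cite{St} derived
formally the limiting problem $-2\nabla\cdot(a\nabla\phi)=\gamma\phi$ in
$\{a>0\}$. Convergence was proved in \cite{GP1} for a model problem, in which
$d=1$, $a=1-x^2$ and $\eta_\eps$ is replaced by $\sqrt{a_+}$. The true problem is
left open in \cite{GP2} and by Kevrekidis \& Pelinovsky \cite{KP}. We prove
convergence for every trap with a regular boundary, and we compute the first
correction, of order $\eps^2|\ln\eps|$ (Theorem \ref{T3}).

The equations for $\nu_n$ extend those of \cite{GP2}. The remainder is estimated
by the maximum principle, with barriers made from a power of the solution itself.
This replaces the positivity of $3\nu^2-t$, on which \cite{GP2} relies. Positive
supersolutions and exponential weights are classical tools \cite{A,BO}. Our
position-dependent scale follows the idea of multiscale analysis \cite{IS}, and
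approximating a potential locally by an affine one is familiar from the Airy gas
of Kohn \& Mattsson \cite{KM}. Three lemmas are proved in Sections
\ref{S5}--\ref{S7}.

\paragraph{Notations.}
We write $s_\pm=\max(\pm s,0)$ and $\jp{\xi}=(1+|\xi|^2)^{1/2}$. The letters $c,C$
denote positive constants independent of $\eps$ and of the point considered. We
write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$.
The sign $\approx$ denotes an asymptotic series that may be differentiated
termwise. We use the Harnack and Schauder estimates \cite{GT}, and the
interpolation inequality for sup norms on a ball of radius $s$,
\begin{equation}\label{interp}
s^k\|D^kf\|\lesssim\|f\|^{1/2}\big(\|f\|+s^{2k}\|D^{2k}f\|\big)^{1/2}.
\end{equation}

\section{Uniform asymptotic expansion of $\eta_\eps$}\label{S2}

Let $\cU\subset\R^d$ be open, let $a\in C^\infty(\cU)$, and let $\eta_\eps$ be any
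solution of (\ref{stat}) in $\cU$. No boundary condition is imposed. Put
\[
h=\eps^{2/3},\qquad \tau=|\nabla a(x)|^2,\qquad
\cD=(2\nabla a\cdot\nabla_x+\Delta a)\,\partial_y .
\]
For a function $v(x)=h^\sigma\Psi(x,a(x)/h)$, the chain rule gives
\begin{equation}\label{twoscale}
\eps^2\Delta v+av-v_+^p=h^{\sigma+1}\big(\tau\Psi_{yy}+y\Psi-\Psi_+^p
+h\cD\Psi+h^2\Delta_x\Psi\big),\qquad y=a(x)/h .
\end{equation}
Inserting $\Psi=\sum h^n\nu_n(x,y)$, we are led to
\begin{gather}
\nu_0=\tau^{\sigma/3}\nu(y\tau^{-1/3})\qquad(\nu_0=y_+^\sigma\ \text{ if }\tau=0),
\label{nu0}\\
M\nu_n:=(-\tau\partial_y^2+p\nu_0^{p-1}-y)\nu_n
=\cD\nu_{n-1}+\Delta_x\nu_{n-2}-\cN_n[\nu],\qquad n\ge1,\label{nun}
\end{gather}
where $\nu_{-1}=0$ and, for a sequence $f=(f_n)$,
\[
\cN_n[f]=\sum_{k=2}^n\binom pk f_0^{\,p-k}
\sum_{\substack{n_1+\dots+n_k=n\\ n_i\ge1}}f_{n_1}\cdots f_{n_k}.
\]
The size of the terms is measured by $\lambda=|y|+\tau^{1/3}$ and by
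\begin{equation}\label{scales}
\rho=h\lambda=|a|+(\eps|\nabla a|)^{2/3},\quad
\ell=\frac{\eps}{\rho^{1/2}}=\frac{h}{\lambda^{1/2}},\quad
\delta=\frac{\eps^2}{\rho^2}=\frac{h}{\lambda^2},\quad \theta=\delta+\ell .
\end{equation}
Here $\ell$ is the local length scale and $\theta$ is the local small parameter.
It is of order $\eps$ away from $\Gamma$, of order $\eps^{2/3}$ at a regular point
of $\Gamma$, and of order $1$ where $\rho\asymp\eps$.

\begin{theo}\label{T1}
Let $d\ge1$, $p>1$, $a\in C^\infty(\cU)$, and let $K\subset\cU$ be compact.
Equations (\ref{nu0})--(\ref{nun}) have solutions $\nu_n$, smooth on
$\{\lambda>0\}$ and independent of $\eps$, such that $\nu_n(x,\cdot)$ is
polynomially bounded when $\tau>0$ and depends only on the derivatives of $a$ at
$x$ of orders $1,\dots,n+1$. Put
\[
v_n(x)=\eps^{2(\sigma+n)/3}\nu_n\Big(x,\frac{a(x)}{\eps^{2/3}}\Big),\qquad
R_N=\eta_\eps-\sum_{n=0}^Nv_n .
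\]
For all $N,k\ge0$ there are $\eps_0,c,C>0$ such that, for $\eps<\eps_0$, every
solution of (\ref{stat}) in $\cU$ satisfies
\begin{align}
|D^kR_N|&\le C\,\ell^{-k}\rho^\sigma\,\delta\,\theta^N
\exp\big(-c\,a_-^{3/2}/\eps\big)&&\text{on }K\cap\{\rho\ge\eps\},\label{main}\\
\eta_\eps&\le C\eps^\sigma&&\text{on }K\cap\{\rho\le\eps\}.\label{core}
\end{align}
The constants depend on $a$ only through bounds for finitely many of its
derivatives near $K$.
\end{theo}

If $\nabla a\ne0$ on $K\cap\Gamma$, then $\lambda\asymp\jp y$ and
$\theta\asymp\ell\asymp h\jp y^{-1/2}$ on $K$. This gives the following.

\begin{cor}\label{C1}
If $\nabla a\neq0$ on $K\cap\Gamma$, then everywhere on $K$
\begin{equation}\label{regular}
|R_N|\le C\eps^{2(\sigma+N+1)/3}\jp y^{\sigma-2-N/2}e^{-cy_-^{3/2}}.
\end{equation}
\end{cor}

\begin{rem}
If $\cU=\R^d$ and $\limsup_{|x|\to\infty}a<0$, then $\eta_\eps=\cO(e^{-c/\eps})$
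outside any neighbourhood of $\{a\ge0\}$, by Lemma \ref{L1}(iii) below. The ground
state is thus described on all of $\R^d$. Since the constants are uniform in $a$,
the theorem also applies under a mass constraint, where $a=\mu_\eps-V$ with
$\mu_\eps$ bounded.
\end{rem}

\begin{rem}
For $p=3$ and every smooth $a$, the case $N=0$ yields
$\|\eta_\eps-v_0\|_{L^\infty(K)}\lesssim\eps^{1/2}$. This exponent is attained at
the points of Theorem \ref{T2}(i), where $v_0=0$ and $\eta_\eps\asymp\eps^{1/2}$.
\end{rem}

We prove Theorem \ref{T1} in the next three subsections. The fourth recovers the
expansion of \cite{GP2} and shows that (\ref{main}) is sharp.

\subsection{Three lemmas}

The change of variables
\begin{equation}\label{norm}
x=x_0+\eps^{1/2}\xi,\qquad A=a/\eps,\qquad u=\eps^{-\sigma}\eta_\eps
\end{equation}
turns (\ref{stat}) into
\begin{equation}\label{ueq}
\Delta u+Au-u^p=0,\qquad u>0 .
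\end{equation}
For $x$ in a compact set, the derivatives of $A$ of order $\ge2$ are bounded
uniformly in $\eps$. With any function $A$ we associate
\[
r=1+|A|+|\nabla A|^{2/3}.
\]
Under (\ref{norm}), $r=1+\rho/\eps$.

\begin{lem}\label{L1}
Let $u$ solve (\ref{ueq}) in an open set $\cV$ on which $|D^kA|\le B_k$ for all
$k\ge2$. There are constants $R_*,\Lambda_0$ such that {\rm(i)} and {\rm(ii)} hold
at every point $\xi_0$ with $B(\xi_0,R_*)\subset\cV$.
\begin{itemize}
\item[\rm(i)] $u\lesssim r^\sigma$ and $|D^ku|\lesssim r^{k/2}u$.
\item[\rm(ii)] $u\gtrsim r^\sigma$ if $A(\xi_0)\ge-r(\xi_0)/2$ and one of the
following holds: {\rm(a)} $r(\xi_0)\ge\Lambda_0$; {\rm(b)} $\partial_e^2A\ge b>0$
in $\cV$ for some unit vector $e$; {\rm(c)} $d=1$ and $A(\xi)=\xi$.
\item[\rm(iii)] If $m\ge0$ and $A\le-m^2$ in some ball $B(\xi_0,R)\subset\cV$, then
$u(\xi_0)\le CR^{-2\sigma}e^{-cmR}$.
\end{itemize}
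The constants depend only on $d,p,k,b$ and finitely many of the $B_j$. Those in
{\rm(iii)} depend only on $d$ and $p$.
\end{lem}

\begin{lem}\label{L2}
Let $G$ be a bounded open set. Let $u$ solve (\ref{ueq}) near $\overline G$, with
$|D^2A|+|D^3A|\le B$, and put $G_+=G\cap\{A\ge-r/4\}$. Let $\cL=-\Delta+Q-A$, and
assume that for some $c_0\in(0,1)$
\begin{equation}\label{hyp}
u\le r^\sigma/c_0,\ \ Q\ge u^{p-1}\ \text{ in }G;\qquad
u\ge c_0r^\sigma,\ \ Q\ge(1+c_0)u^{p-1}\ \text{ in }G_+ .
\end{equation}
Let $\omega$ be either
\begin{itemize}
\item[\rm(a)] a finite sum $\sum c_jr^{m_j}$ with $c_j>0$ and $|m_j|\le m$, or
\item[\rm(b)] $u^\beta$ with $1-c_0^p/2\le\beta<1$.
\end{itemize}
There are $\zeta,C>0$, depending only on $d,p,B,c_0$ and on $m$ or $\beta$, with
the following property. If $\xi_0\in G$ and $w\in C^2(G)\cap C(\overline G)$
satisfies
\[
|\cL w|\le r\,\omega\,e^{\zeta|\xi-\xi_0|}\ \text{ in }G,\qquad
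|w|\le\omega\,e^{\zeta|\xi-\xi_0|}\ \text{ on }\partial G,
\]
then $|w(\xi_0)|\le C\omega(\xi_0)$.
\end{lem}

We apply this lemma to differences. Given $u$ and an approximate solution $v$, put
\begin{equation}\label{diff0}
w=u-v,\qquad Q=\frac{u^p-v_+^p}{u-v_+},\qquad E=\Delta v+Av-v_+^p .
\end{equation}
Then
\begin{equation}\label{diff}
\cL w=E+u^{p-1}v_- .
\end{equation}
The function $(z^p-1)/(z-1)$ is strictly increasing on $[0,\infty)$ and equals $1$
at $z=0$. Hence the conditions on $Q$ in (\ref{hyp}) hold as soon as $v\gtrsim u$
in $G_+$.

The third lemma treats two model potentials. Its first assertion is classical for
(\ref{PII}) \cite{HM}.

\begin{lem}\label{L3}
Let $P(\xi)=\xi$ on $\R$, or let $P$ be a quadratic form on $\R^d$ with a positive
eigenvalue. Let $r$ be associated with $P$.
\begin{itemize}
\item[\rm(i)] The equation $\Delta U+PU-U^p=0$ has exactly one positive solution on
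the whole space.
\item[\rm(ii)] Let $L=-\Delta+pU^{p-1}-P$, let $m\ge0$, and let $\beta<1$ be close
to $1$. If $f$ is smooth and $|f|\lesssim r\jp\xi^mU^\beta$, then $Lg=f$ has
exactly one polynomially bounded solution. It satisfies
$|g|\lesssim\jp\xi^mU^\beta$, and $g>0$ if $f>0$.
\item[\rm(iii)] For $P(\xi)=\xi$, write $\nu=U$ and $M_0=L$. For $m\in\R$, let
$\cS^m$ be the space of $f\in C^\infty(\R)$ such that
\[
f(t)\underset{t\to+\infty}{\approx}t^m\sum_{j\ge0}f_jt^{-3j},\qquad
f^{(k)}(t)\underset{t\to-\infty}{=}\cO(\nu(t)^\beta)\quad
\text{for all }k\ge0,\ \beta<1 .
\]
Then $\nu\in\cS^\sigma$, with leading coefficient $1$, and
$M_0^{-1}\cS^{m+1}\subset\cS^m$.
\end{itemize}
\end{lem}

We also need an elementary bound on the binomial series. Let $Z=z_1+\dots+z_N$.
Give $z_n$ the weight $n$, and let $\Pi_N$ be the sum of the terms of weight
$\le N$ in the formal expansion of $(1+Z)^p$. Put $J=N+\lceil p\rceil$. If
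$|z_n|\lesssim\mu\vartheta^{n-1}Y$, with $0\le\mu\le\vartheta\lesssim1$ and
$Y\gtrsim1$, then
\begin{equation}\label{binom}
\big|(1+Z)_+^p-\Pi_N\big|+(1+Z)_-\lesssim\mu\,\vartheta^NY^{J+1}.
\end{equation}
Indeed, for all real $Z$, both $(1+Z)_+^p-\sum_{k\le J}\binom pkZ^k$ and $(1+Z)_-$
are $\cO(|Z|^{J+1})$. Moreover, a monomial of degree $k\le J$ and weight $n>N$ is
$\cO(\mu^k\vartheta^{n-k}Y^k)$.

\subsection{Construction of $\nu_n$}

Put $t=y\tau^{-1/3}$ and
\[
\Theta=\lambda^\sigma/\nu_0=(1+|t|)^\sigma/\nu(t).
\]
By Lemma \ref{L1},
\begin{equation}\label{Theta}
\Theta\gtrsim\exp(c\,t_-^{3/2})\ \text{ for all }t,\qquad
\Theta\lesssim1\ \text{ for }t\text{ bounded from below}.
\end{equation}
Let $\cH^m$ be the space of functions $F(y,\tau)=\tau^{m/3}f(t)$ with $f\in\cS^m$.
Thus $\nu_0\in\cH^\sigma$, and every $F\in\cH^m$ satisfies
$|F|\lesssim\lambda^m\Theta^{-\beta}$ for each $\beta\in(0,1)$. We have
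\[
\partial_y\cH^m\subset\cH^{m-1},\qquad \partial_\tau\cH^m\subset\cH^{m-3}.
\]
The second inclusion holds because
$\partial_\tau F=\frac13\tau^{m/3-1}(mf-tf')$, and the leading term of $mf-tf'$
cancels. Each $F\in\cH^m$ extends continuously to $\tau=0$, by $f_0y^m$ for $y>0$
and by $0$ for $y<0$. The same is true of its derivatives, so $F$ is smooth on
$\{\tau\ge0,\ \lambda>0\}$. Two further properties are
\begin{equation}\label{Hprop}
M^{-1}\cH^{m+1}\subset\cH^m,\qquad
\nu_0^{p-k}\cH^{m_1}\cdots\cH^{m_k}\subset\cH^{(p-k)\sigma+m_1+\dots+m_k}.
\end{equation}
The first follows from Lemma \ref{L3}(iii) and
$M(\tau^{m/3}f)=\tau^{(m+1)/3}M_0f$. For the second, as $t\to-\infty$, Lemma
\ref{L1}(i) bounds each derivative of $\nu^{p-k}f_1\cdots f_k$ by a polynomial
times $\nu^{p-k+k\beta}$. This is $\cO(\nu)$ when $\beta$ is close to $1$.

Let $\cT_n^m$ be the space of finite sums of products
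\begin{equation}\label{Tclass}
\partial^{\alpha_1}a\cdots\partial^{\alpha_j}a\;\,
\partial_{i_1}a\cdots\partial_{i_q}a\;\,F(y,|\nabla a|^2),
\end{equation}
in which
\[
|\alpha_i|\ge2,\qquad \sum_i(|\alpha_i|-1)=n,\qquad F\in\cH^{m-(n+3j+3q)/2}.
\]
When $\partial_{x_i}$ falls on a factor of the first, second or third kind, it
changes $(n,j,q)$ by $(1,0,0)$, $(1,1,-1)$ or $(1,1,1)$ respectively. In the last
case it also replaces $F$ by $2\partial_\tau F$. Therefore
\begin{equation}\label{rules}
\begin{gathered}
\partial_{x_i}\cT^m_n\subset\cT^{m+1/2}_{n+1},\qquad
\partial_y\cT^m_n\subset\cT^{m-1}_n,\\
(\partial_ia)\,\cT^m_n\subset\cT^{m+3/2}_n,\qquad
(\Delta a)\,\cT^m_n\subset\cT^{m+2}_{n+1}.
\end{gathered}
\end{equation}
Suppose that $\nu_k\in\cT^\sigma_k$ for $k<n$. By (\ref{Hprop}), (\ref{rules}) and
$p\sigma=\sigma+1$, the right-hand side of (\ref{nun}) lies in $\cT_n^{\sigma+1}$.
Since $M$ acts in $y$ only, (\ref{nun}) has a solution $\nu_n\in\cT^\sigma_n$. This
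constructs all the $\nu_n$, with the properties stated in the theorem. Where
$\tau=0$ and $y<0$, they vanish with all their derivatives.

Finally, $|\partial_ia|\le\lambda^{3/2}$ and
$h^n\lambda^{-(n+3j)/2}=\delta^j\ell^{\,n-j}$. If $n\ge1$, then $1\le j\le n$. Hence,
locally uniformly in $x$,
\begin{equation}\label{Tbound}
h^n|f|\lesssim\lambda^m\,\delta\,\theta^{n-1}\Theta^{-\beta},\qquad
f\in\cT^m_n,\quad n\ge1,\quad 0<\beta<1 .
\end{equation}

\subsection{Estimate of $R_N$}

Bound (\ref{core}) is Lemma \ref{L1}(i). To prove (\ref{main}), let
$K'\subset\cU$ be a compact neighbourhood of $K$, and let $d_0>0$ be such that the
closed $2d_0$-neighbourhood of $K'$ lies in $\cU$. We work in this neighbourhood,
at points where $\rho\ge\eps/2$. There $\theta\lesssim1$ and $r\asymp\rho/\eps$.
Put $v=v_0+\dots+v_N$. By (\ref{Tbound}) and Lemma \ref{L1}(i),
\begin{equation}\label{crude}
\eta_\eps+|v|\lesssim\rho^\sigma .
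\end{equation}

\medskip\noindent{\bf Step 1. The residual.}
Write $v=v_0(1+Z)$ with $z_n=h^n\nu_n/\nu_0$. By (\ref{Tbound}),
\begin{equation}\label{zn}
|z_n|\lesssim\delta\,\theta^{n-1}\Theta^{1/(J+1)} .
\end{equation}
By (\ref{nu0}) and (\ref{nun}), the bracket in (\ref{twoscale}) equals
\[
h^{N+1}(\cD\nu_N+\Delta_x\nu_{N-1})+h^{N+2}\Delta_x\nu_N
-\nu_0^p\big((1+Z)_+^p-\Pi_N\big).
\]
The first two coefficients lie in $\cT^{\sigma+1}_{N+1}$ and
$\cT^{\sigma+1}_{N+2}$, so (\ref{Tbound}) applies to them. To the last term we apply
(\ref{binom}) with $\mu=\delta$, $\vartheta=\theta$ and $Y^{J+1}=\Theta$. Since
$\nu_0\Theta=\lambda^\sigma$, we obtain
\begin{equation}\label{resid}
|\eps^2\Delta v+av-v_+^p|\lesssim\rho^{\sigma+1}\delta\,\theta^N,\qquad
v_-\lesssim\rho^\sigma\delta\,\theta^N .
\end{equation}
Where $\tau=0$ and $y<0$, both left-hand sides vanish.

\medskip\noindent{\bf Step 2. Comparison.}
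We claim that
\begin{equation}\label{step2}
|R_N(x_0)|\lesssim\rho^\sigma\delta\,\theta^N\qquad
\text{for }x_0\in K'\cap\{\rho\ge\eps/2\}.
\end{equation}
Let $\Lambda_1\ge\max(\Lambda_0,1)$ be a large constant. Where
$\rho\le\Lambda_1\eps$ we have $\delta\gtrsim1$, and (\ref{step2}) follows from
(\ref{crude}). Otherwise we use the variables (\ref{norm}) and the set
\[
G=\{\xi:\ |x-x_0|<d_0,\ \rho>\Lambda_1\eps\}.
\]
In $G_+$ we have $a_-\le(\eps+\rho)/4\le\rho/2$. Hence $t\ge-1$ and
$\Theta\lesssim1$ there. By (\ref{zn}), $|Z|\lesssim\delta\le\Lambda_1^{-2}$ in
$G_+$. So, for $\Lambda_1$ large, $v\ge v_0/2\gtrsim\rho^\sigma\gtrsim\eta_\eps$ in
$G_+$. Together with Lemma \ref{L1}(i) and (ii), this verifies (\ref{hyp}) for the
function $Q$ of (\ref{diff0}), formed with $\eps^{-\sigma}v$.

Take
\[
\omega=r^{\sigma-2N-2}+\eps^{N/2}r^{\sigma-2-N/2}\asymp r^\sigma\delta\,\theta^N .
\]
By (\ref{diff}) and (\ref{resid}), the function $w=\eps^{-\sigma}R_N$ satisfies
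$|\cL w|\lesssim r\omega$ in $G$. On $\partial G$, (\ref{crude}) gives
$|w|\lesssim r^{2N+2}\omega$. At a boundary point, either $r=1+\Lambda_1$, or
$|\xi|=d_0\eps^{-1/2}$ and $r\lesssim1/\eps$. In both cases
$|w|\lesssim\omega e^{\zeta|\xi|}$. Lemma \ref{L2}(a), with $\xi_0=0$, now gives
(\ref{step2}).

\medskip\noindent{\bf Step 3. Derivatives and decay.}
On functions $f(x,a(x)/h)$, the total derivative in $x_i$ is
$h^{-1}(\partial_ia\,\partial_y+h\partial_{x_i})$. We also have
$\lambda^{1/2}/h=1/\ell$ and $t_-\gtrsim y_-$. Thus (\ref{Theta}), (\ref{rules})
and (\ref{Tbound}) give, for $n\ge1$,
\begin{equation}\label{terms}
|D^kv_0|\lesssim\ell^{-k}\rho^\sigma e^{-cy_-^{3/2}},\qquad
|D^kv_n|\lesssim\ell^{-k}\rho^\sigma\delta\,\theta^{n-1}e^{-cy_-^{3/2}} .
\end{equation}
If $a(x)\le-h$, then $a\le a(x)/2$ on the ball $B(x,c|a(x)|)$. Lemma \ref{L1}(iii)
then gives $\eta_\eps\lesssim\rho^\sigma e^{-cy_-^{3/2}}$ at $x$. For $a(x)>-h$ this
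bound is (\ref{crude}). Using Lemma \ref{L1}(i), we conclude that for every $N'$
\begin{equation}\label{crude2}
|D^kR_{N'}|\lesssim\ell^{-k}\rho^\sigma e^{-cy_-^{3/2}} .
\end{equation}

Let $x\in K$ and $\rho(x)\ge\eps$. On the ball $B(x,c\ell(x))$, the functions $a$
and $\eps\nabla a$ vary by at most $Cc\rho(x)$ and $Cc\rho(x)^{3/2}$. So, for $c$
small, $\rho$ stays within a factor $2$ of $\rho(x)$ there. We apply (\ref{interp})
on this ball, with (\ref{step2}) and (\ref{crude2}), and get
$|D^kR_{N'}|\lesssim\ell^{-k}\rho^\sigma\theta^{N'/2}$. The geometric mean of this
bound and (\ref{crude2}) is
\[
|D^kR_{N'}|\lesssim\ell^{-k}\rho^\sigma\theta^{N'/4}e^{-cy_-^{3/2}/2}.
\]
Since $\ell^2=\delta\rho$, we have $\theta^2\lesssim\delta$. Choose $N'=4N+8$ and
write $R_N=v_{N+1}+\dots+v_{N'}+R_{N'}$. With (\ref{terms}) and
$y_-^{3/2}=a_-^{3/2}/\eps$, this proves (\ref{main}) and Theorem \ref{T1}.\qed

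\subsection{The harmonic trap, and sharpness}

Let $a=1-|x|^2$, so that $\tau=4-4hy$. On functions of $(y,\tau)$,
\[
\cD=-(8\tau\partial_\tau+2d)\partial_y,\qquad
\Delta_x=16\tau\partial_\tau^2+8d\,\partial_\tau .
\]
Hence $\nu_n=F_n(y,\tau)$ with $F_n\in\cH^{\sigma-2n}$. We use (\ref{regular}) at
order $4N$, and expand $F_n$ about $\tau=4$ to order $N-n$ by Taylor's formula. For
bounded $x$ we have $\lambda\asymp\jp y$ on the whole segment from $4$ to $\tau$.
This gives, for every $d$ and $p$,
\[
\eta_\eps=h^\sigma\sum_{n=0}^Nh^n\hat\nu_n(y)
+\cO\big(h^{\sigma+N+1}\jp y^{\sigma-2N-2}e^{-cy_-^{3/2}}\big),\qquad
\hat\nu_n=\sum_{j=0}^n\frac{(-4y)^j}{j!}\,\partial_\tau^jF_{n-j}(y,4),
\]
on bounded sets. For $|x|\ge2$, the ground state and all the terms are
$\cO(e^{-c/\eps})$. For $p=3$ and $d\le3$, this is the expansion of \cite{GP2}, by
uniqueness of asymptotic coefficients at fixed $y$.

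Next let $d\ge2$, $k\ge1$, and $a=x_1+x_2^{2k}$ near the segment
$\{(x_1,0,\dots,0):0\le x_1\le1\}$. On this segment $\nabla a=e_1$, and the only
nonzero derivative of order $\ge2$ is $\partial_2^{2k}a=(2k)!$. By (\ref{Tclass}),
$\nu_n=0$ there for $0<n<2k-1$, and only terms with $j=1$ contribute to
$\nu_{2k-1}$. By (\ref{nun}), one such term is
$(\Delta^ka)M^{-k}\partial_y\nu_0$. In all the others, the higher derivative of $a$
is contracted with $\nabla a$, so they vanish. Since $M_0\nu'=\nu$, Lemma \ref{L3}
gives
\[
\nu_{2k-1}=(2k)!\,M_0^{-k-1}\nu\asymp\jp y^{\sigma-k-1},\qquad y\ge0 .
\]
For $N=2k-2$, it follows from $R_N=v_{N+1}+R_{N+1}$ that
$R_N\asymp h^{\sigma+N+1}\jp y^{\sigma-2-N/2}$ on the whole segment. So for every
even $N$, the bounds (\ref{main}) and (\ref{regular}) are attained, from the layer
through to the bulk.

\section{Expansion near critical points on $\Gamma$}\label{S3}

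Let $x_c\in\cU$ satisfy $a(x_c)=0$ and $\nabla a(x_c)=0$. Let $P_k$ be the
homogeneous term of degree $k$ in the Taylor series of $a$ at $x_c$. With
$x=x_c+\eps^{1/2}\xi$, the formal expansion $u=\sum\eps^{n/2}U_n$ in (\ref{ueq})
leads to
\begin{equation}\label{Un}
\Delta U_0+P_2U_0-U_0^p=0,\qquad
LU_n=\sum_{k=1}^nP_{k+2}U_{n-k}-\cN_n[U],
\end{equation}
where $L=-\Delta+pU_0^{p-1}-P_2$.

\begin{theo}\label{T2}
{\rm(i)} Suppose that $P_2$ has a positive eigenvalue. Then (\ref{Un}) has unique
polynomially bounded solutions $U_n$ with $U_0>0$. For every $N$, small $\eps$ and
$|\xi|\le\eps^{-1/8}$, every solution of (\ref{stat}) in $\cU$ satisfies
\[
\Big|\eta_\eps(x_c+\eps^{1/2}\xi)-\eps^\sigma\sum_{n=0}^N\eps^{n/2}U_n(\xi)\Big|
\le C\eps^{\sigma+(N+1)/2}\jp\xi^{3(N+1)+2\sigma}.
\]
{\rm(ii)} If $P_2$ is negative definite, then $\eta_\eps\le Ce^{-c/\eps}$ in a fixed
neighbourhood of $x_c$.
\end{theo}

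\begin{proof}
In case (ii), Lemma \ref{L1}(iii) gives the bound on a small sphere about $x_c$.
Inside it $a\le0$, so $\eta_\eps$ is subharmonic.

In case (i), $U_0$ is given by Lemma \ref{L3}(i). By Lemma \ref{L1}(i),
$U_0^{p-1}\lesssim r\lesssim\jp\xi^2$. Put $\Xi=\jp\xi^{2\sigma}/U_0\gtrsim1$. We
claim that
\begin{equation}\label{Unbound}
|U_n|\lesssim\jp\xi^{3n}U_0\,\Xi^\kappa\qquad\text{for every }\kappa>0 .
\end{equation}
If this holds below order $n$, then the right-hand side of the equation for $U_n$
is bounded by a multiple of
\[
r\jp\xi^{3n}U_0\Xi^\kappa=r\jp\xi^{3n+2\sigma\kappa}U_0^{1-\kappa}.
\]
Lemma \ref{L3}(ii) gives $U_n$ and (\ref{Unbound}) for small $\kappa$, hence for all
$\kappa$.

Let $G=\{|\xi|<2\eps^{-1/8}\}$ and $v=\sum_{n\le N}\eps^{n/2}U_n=U_0(1+Z)$. In $G$
we have $\vartheta:=\eps^{1/2}\jp\xi^3\lesssim\eps^{1/8}$, and $A-P_2\to0$ in
$C^1(G)$. So the functions $r$ associated with $A$ and with $P_2$ differ by $o(1)$.
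We use Taylor's formula for $A$, (\ref{Unbound}) with $\kappa=1/(J+1)$, and
(\ref{binom}) with $\mu=\vartheta$. In the notation (\ref{diff0}), they give
\[
|E|+u^{p-1}v_-\lesssim r\,\vartheta^{N+1}\jp\xi^{2\sigma}\qquad\text{in }G .
\]
Lemma \ref{L1}(ii)(b) applies to both $u$ and $U_0$, and shows that
$u\asymp U_0\asymp r^\sigma$ in $G_+$. There $\Xi\lesssim\eps^{-\sigma/4}$. So
(\ref{Unbound}) with $\kappa<1/(2\sigma)$ gives $Z=o(1)$ in $G_+$, and (\ref{hyp})
holds.

Fix $|\xi_0|\le\eps^{-1/8}$ and take the constant weight
$\omega=\eps^{(N+1)/2}\jp{\xi_0}^{3(N+1)+2\sigma}$. Since
$\jp\xi^m\lesssim\jp{\xi_0}^me^{\zeta|\xi-\xi_0|}$, we have
$|\cL w|\lesssim r\omega e^{\zeta|\xi-\xi_0|}$ in $G$. On $\partial G$ we have
$|w|\lesssim\eps^{-\sigma/4}$ and $|\xi-\xi_0|\ge\eps^{-1/8}$. Lemma \ref{L2}(a)
completes the proof.
\end{proof}

\begin{cor}\label{C2}
Suppose that all critical points of $a$ on $\Gamma$ are nondegenerate. For every
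$m$, finitely many terms of the expansions in Theorems \ref{T1} and \ref{T2} give
$\eta_\eps$ with an error $\cO(\eps^m)$, uniformly on $K$.
\end{cor}

\begin{proof}
Within distance $\eps^{3/8}$ of a critical point on $\Gamma$, the error in Theorem
\ref{T2} is $\cO(\eps^{(N+1)/8})$. Elsewhere on $K$ we have
$\rho\gtrsim\eps^{11/12}$, so that $\theta\lesssim\eps^{1/6}$.
\end{proof}

\begin{rem}\label{nonlocal}
For general smooth $a$, the germ of $a$ at a point does not determine $\eta_\eps$
there to all orders. Suppose that $a=0$ for $|x|\le R$, $a\ge0$ for $|x|\le2R$, and
$a>0$ for $|x|=2R$. Lemma \ref{L1}(iii) gives
$\eta_\eps(0)\le C(\eps/R)^{2\sigma}$. Let $\psi>0$ solve $\Delta\psi=\psi^p$ in the
unit ball, with boundary value $1$. Then $(\eps/2R)^{2\sigma}\psi(x/2R)$ is a
subsolution of (\ref{stat}) in $B(0,2R)$. For small $\eps$ it lies below
$\eta_\eps$ on the boundary, by Theorem \ref{T1}, and hence inside. So
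$\eta_\eps(0)\ge c(\eps/R)^{2\sigma}$. Here $c$ and $C$ depend only on $d$ and $p$.
Two such traps with very different $R$ coincide near $0$, while their ground states
differ there at order $\eps^{2\sigma}$.
\end{rem}

\section{Spectrum of the linearized problem in the case $p=3$}\label{S4}

In this section $p=3$, $a\in C^\infty(\R^d)$, and $a\to-\infty$ as $|x|\to\infty$.
We assume that $\Omega=\{a>0\}$ is not empty and that $\nabla a\ne0$ on $\Gamma$. We
write $\eta$ for a ground state and $\mathbf n$ for the unit normal to $\Gamma$.
Linearization of (\ref{GP}) at $\eta$ produces the operators
\[
L_+=-\eps^2\Delta+3\eta^2-a,\qquad L_-=-\eps^2\Delta+\eta^2-a .
\]
They have compact resolvents, and $L_+>0$ by (\ref{coerc}) below. The frequencies of
oscillation are $\eps\sqrt\gamma$, where
\begin{equation}\label{BdG}
L_-w=\eps^2\gamma\,L_+^{-1}w .
\end{equation}
Let $0=\gamma_0^\eps\le\gamma_1^\eps\le\dots$ be the eigenvalues of (\ref{BdG}),
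counted with multiplicity. The limiting problem is
\begin{equation}\label{hydro}
-2\nabla\cdot(a\nabla\phi)=\gamma\phi\quad\text{in }\Omega,
\end{equation}
with form domain $\{\phi\in L^2(\Omega):a^{1/2}\nabla\phi\in L^2(\Omega)\}$. We use
two results of Baouendi \& Goulaouic \cite{BG}: this space is compactly embedded in
$L^2(\Omega)$, and the variational solution of
$-\nabla\cdot(a\nabla\phi)+a\phi=f$ lies in $H^{k+1}(\Omega)$ when
$f\in H^k(\Omega)$. Hence (\ref{hydro}) has a discrete spectrum
$0=\gamma_0\le\gamma_1\le\dots$, and its eigenfunctions belong to
$C^\infty(\overline\Omega)$. For such a function we define, on $\Gamma$,
\[
S(\phi)=8|D^2\phi\,\mathbf n|^2-4\Delta\phi\,D^2\phi(\mathbf n,\mathbf n)
-4\partial_{\mathbf n}\phi\,\partial_{\mathbf n}\Delta\phi
+2\nabla\phi\cdot\nabla\Delta\phi-4D^3\phi(\nabla\phi,\mathbf n,\mathbf n).
\]

\begin{theo}\label{T3}
For every $k\ge0$,
\[
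\gamma_k^\eps=\gamma_k+\big(b_k+o(1)\big)\,\eps^2|\ln\eps|\qquad
\text{as }\eps\to0 .
\]
If $\gamma_k=0$, then $b_k=0$. If $\gamma>0$ is an eigenvalue of (\ref{hydro}), the
numbers $b_k$ with $\gamma_k=\gamma$ are the eigenvalues, in increasing order, of
the quadratic form
\[
\phi\mapsto\frac1{3\gamma}\int_\Gamma|\nabla a|\,S(\phi)
\]
on the eigenspace of $\gamma$, equipped with the norm of $L^2(\Omega)$.
\end{theo}

\begin{rem}
Let $a=1-|x|^2$. For $d=1$ the eigenfunctions are the Legendre polynomials, and
\[
\gamma_k=2k(k+1),\qquad b_k=\tfrac1{12}(k-1)k(k+1)(k+2)(2k+1).
\]
For $d\ge2$, a homogeneous harmonic polynomial $\phi$ of degree $l$ has
$\gamma=4l$ and $S(\phi)=4l(l-1)|\nabla\phi|^2$. This gives
$b=\frac23l(l-1)(2l+d-2)(2l+d)$. So the rate $\eps^2|\ln\eps|$ is optimal.
\end{rem}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $\varrho=h+|a|$, which is comparable to $\rho$ on compact sets, and
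$\Omega_s=\{a>s\}$.

\medskip\noindent{\bf Step 1. Bounds on $\eta$ and on $L_+$.}
Theorem \ref{T1} implies that, on compact sets, $\eta\to\sqrt{a_+}$ uniformly and
\begin{gather}
\eta^2\asymp\varrho\ \text{ on }\{a\ge-2h\},\qquad
|D^k\eta|\lesssim\varrho^{1/2-k}e^{-cy_-^{3/2}},\label{etab}\\
|\nabla(\eta-\sqrt a)|\lesssim\eps^2a^{-7/2}\ \text{ on }\{a\ge h\}.\label{etac}
\end{gather}
The first bound follows from (\ref{Theta}) and (\ref{regular}) with $N=0$. For the
second, $\nu_n$ is a sum of smooth functions of $x$ times elements $F\in\cH^m$, with
$m\le1/2$, and with $m\le-3/2$ if $n\ge1$. Each derivative of $F(a/h,\tau)$ costs at
most a factor $1/\varrho$. The remainder is covered by (\ref{main}) with $N=k$,
because $\theta\asymp\ell$. For (\ref{etac}) we take $N=1$ and use
$\nu(t)\approx t^{1/2}(1-\frac18t^{-3}+\dots)$. In particular, $\eta\to\sqrt a$ in
$C^\infty_{\rm loc}(\Omega)$.

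Since $L_-\eta=0$, for $w=\eta\phi$ in the form domain we have
\[
\langle L_-w,w\rangle=\eps^2\cE(\phi),\qquad \cE(\phi):=\int\eta^2|\nabla\phi|^2 .
\]
Thus $L_-\ge0$. For $\beta<1$ close to $1$, (\ref{etab}) now gives
\begin{equation}\label{coerc}
L_+\ge L_+-\beta L_-\ge2\eta^2-(1-\beta)a\ge c\varrho .
\end{equation}
It follows that
\begin{equation}\label{Bbound}
B(w):=\langle L_+^{-1}w,w\rangle\lesssim\int w^2/\varrho .
\end{equation}
We also write $B$ for the associated scalar product. In the completion of $L^2$ for
$B$, the form $\eps^{-2}\langle L_-w,w\rangle$ defines a self-adjoint operator $T$
with compact resolvent. It acts as $\eps^{-2}L_+L_-$ on $C_c^\infty$. Its eigenvalues
$\gamma_k^\eps$ are the min-max values of $\cE(\phi)/B(\eta\phi)$.

\medskip\noindent{\bf Step 2. No concentration at the boundary.}
Fix a small $s_0>0$. We claim that, for $h\le s\le s_0$,
\begin{equation}\label{tight}
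\int_{\{a\le s\}}\frac{\eta^2\phi^2}{\varrho}\lesssim s|\ln s|\,X,\qquad
X:=\cE(\phi)+\int_{\Omega_{s_0}}\phi^2\lesssim\cE(\phi)+B(\eta\phi).
\end{equation}
Use $a$ as a coordinate along the gradient lines near $\Gamma$. On each line, for
$-2h\le a\le s_0$, (\ref{etab}) and the Cauchy--Schwarz inequality give
\[
\phi(a)^2\lesssim\int_{s_0}^{2s_0}\phi^2
+\ln\frac1{h+a_+}\int_{-2h}^{2s_0}\eta^2|\nabla\phi|^2 .
\]
Integrating, we find $\int_{\{-2h\le a\le s\}}\phi^2\lesssim s|\ln s|X$. Next, let
$\chi$ be a cut-off function equal to $1$ for $a\le-2h$ and to $0$ for $a\ge-h$, with
$|\nabla\chi|\lesssim1/h$. Since $L_-\ge-a$,
\[
\int_{\{a\le-2h\}}\frac{\eta^2\phi^2}\varrho
\le\frac1{h^2}\int|a|\chi^2\eta^2\phi^2\le h\,\cE(\chi\phi)
\lesssim h\,\cE(\phi)+\int_{\{-2h\le a\le-h\}}\phi^2 .
\]
This proves the first inequality in (\ref{tight}). For fixed
$\psi\in C_c^\infty(\Omega)$,
\[
\Big|\int\phi\psi\Big|^2\le B(\eta\phi)\,\langle L_+(\psi/\eta),\psi/\eta\rangle
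\lesssim B(\eta\phi).
\]
The Poincar\'e inequality on each component of $\Omega_{s_0}$ then gives the second.

\medskip\noindent{\bf Step 3. Convergence of the eigenvalues.}
Suppose that $\cE(\phi_\eps)+B(\eta\phi_\eps)$ is bounded. By Step 2, a subsequence
converges weakly in $H^1_{\rm loc}(\Omega)$ and strongly in $L^2_{\rm loc}(\Omega)$
to some $\phi\in L^2(\Omega)$. We claim that
\begin{equation}\label{Gam}
\int_\Omega a|\nabla\phi|^2\le\liminf\cE(\phi_\eps),\qquad
B(\eta\phi_\eps)\to\frac12\int_\Omega\phi^2 .
\end{equation}
The inequality is lower semicontinuity. For the limit, let
$\psi\in C_c^\infty(\Omega)$. Then
\[
L_+\frac{\psi}{2\eta}=\eta\psi+\frac12L_-\frac\psi\eta=\eta\psi+\cO(\eps^2),
\]
with fixed compact support, so $B(\eta\psi)\to\frac12\int\psi^2$. By (\ref{Bbound})
and (\ref{tight}),
\[
\limsup B(\eta(\phi_\eps-\psi))\lesssim\|\phi-\psi\|^2_{L^2(\Omega)} .
\]
Letting $\psi\to\phi$ in $L^2(\Omega)$ proves (\ref{Gam}).

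For fixed $\phi\in C_c^\infty(\R^d)$ we have
$\cE(\phi)\to\int_\Omega a|\nabla\phi|^2$, and $B(\eta\phi)$ is bounded, so
(\ref{Gam}) applies. Taking smooth extensions of the first $k+1$ eigenfunctions of
(\ref{hydro}) as trial functions, we get $\limsup\gamma_k^\eps\le\gamma_k$.
Conversely, apply (\ref{Gam}) to the linear combinations of the first $k+1$
$B$-orthonormal eigenfunctions of $T$, divided by $\eta$. Their limits span a space
of dimension $k+1$, so $\gamma_k\le\liminf\gamma_k^\eps$. Thus
$\gamma_k^\eps\to\gamma_k$.

If $\gamma_k=0$, the trial functions can be taken locally constant near
$\overline\Omega$. Then $\gamma_k^\eps=\cO(e^{-c/\eps})$.

\medskip\noindent{\bf Step 4. Approximate eigenfunctions.}
Let $\gamma>0$ be an eigenvalue of (\ref{hydro}). Extend its eigenfunctions linearly
to elements of $C_c^\infty(\R^d)$. For a normalized eigenfunction $\phi$, put
\[
\psi=\Delta\phi,\qquad w=\eta\phi,\qquad
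z=\eps^{-2}L_-w=-2\eta_k\phi_k-\eta\psi .
\]
Here subscripts denote derivatives, and repeated ones are summed. From
$L_+\eta_k=a_k\eta$ and $L_+\eta=2a\eta+2\eps^2\Delta\eta$, we compute
\[
Tw=L_+z=\gamma w+f,\qquad f=\eta e-\eps^2q,
\]
where
\[
e=-2\nabla\cdot(a\nabla\phi)-\gamma\phi,\qquad
q=2\psi\Delta\eta-4\eta_{ij}\phi_{ij}-4\eta_j\psi_j-\eta\Delta\psi .
\]
The smooth function $e$ vanishes on $\overline\Omega$. So, by (\ref{etab}), $\eta e$
is smaller than every power of $\eps$. Also $|q|\lesssim\varrho^{-3/2}$, and
(\ref{Bbound}) gives $B(f)\lesssim\eps^4h^{-3}=\eps^2$. Since
$z=\gamma L_+^{-1}w+L_+^{-1}f$, we obtain
\begin{equation}\label{Bfw}
B(f,w)=\frac{\langle f,z\rangle-B(f)}\gamma=\frac{\eps^2}\gamma I+\cO(\eps^2),
\qquad I=\int q\,(2\eta_k\phi_k+\eta\psi).
\end{equation}
Let $\Pi$ be the spectral projection of $T$ for the eigenvalues that tend to
$\gamma$. By Step 3, its rank is the multiplicity of $\gamma$, and the rest of the
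spectrum stays away from $\gamma$. By the spectral theorem, $w^\perp=(1-\Pi)w$
satisfies
\[
B(w^\perp)+|B((T-\gamma)w^\perp,w^\perp)|\lesssim B(f)\lesssim\eps^2 .
\]
Therefore $\phi\mapsto\Pi w$ is an isomorphism from the eigenspace onto the range of
$\Pi$, and
\begin{equation}\label{cluster}
B(\Pi w)=\frac12+o(1),\qquad
B((T-\gamma)\Pi w,\Pi w)=\frac{\eps^2}\gamma I+\cO(\eps^2).
\end{equation}

\medskip\noindent{\bf Step 5. The logarithmic term.}
For fixed $g\in C_c^\infty$, the integrals $\int\eta^2g$ and
$\int\eta\eta_jg=-\frac12\int\eta^2g_j$ are bounded. The remaining parts of $I$ are
$-8\int\eta_j\eta_k\psi_j\phi_k$ and the three integrals below. We integrate them by
parts, using
$2\eta_{ij}\eta_k=\partial_i(\eta_j\eta_k)+\partial_j(\eta_i\eta_k)
-\partial_k(\eta_i\eta_j)$:
\begin{align*}
4\int\psi\phi_k\eta_k\Delta\eta
&=\int\big(2|\nabla\eta|^2\partial_k(\psi\phi_k)
-4\eta_j\eta_k\partial_j(\psi\phi_k)\big),\\
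-8\int\eta_{ij}\eta_k\phi_{ij}\phi_k
&=\int\big(8\eta_j\eta_k\partial_i(\phi_{ij}\phi_k)
-4\eta_i\eta_j\partial_k(\phi_{ij}\phi_k)\big),\\
\int\eta\psi(2\psi\Delta\eta-4\eta_{ij}\phi_{ij})
&=\int\big(4\eta_i\eta_j\phi_{ij}\psi-2|\nabla\eta|^2\psi^2\big)+\cO(1).
\end{align*}
Adding up, we get $I=\int\eta_i\eta_jS^{ij}+\cO(1)$, where $S^{ij}\in C_c^\infty$ and
$S^{ij}\mathbf n_i\mathbf n_j=S(\phi)$ on $\Gamma$. By (\ref{etab}), the region
$\{a\le h\}$ contributes $\cO(1)$. By (\ref{etac}), on $\Omega_h$ we may replace
$\eta_i\eta_j$ by $a_ia_j/(4a)$ at a cost $\cO(1)$. The coarea formula then gives
\[
I=\frac14\ln\frac1h\int_\Gamma|\nabla a|S(\phi)+\cO(1)
=\frac{|\ln\eps|}6\int_\Gamma|\nabla a|S(\phi)+\cO(1).
\]
The theorem follows from (\ref{cluster}) and the min-max principle on the range of
$\Pi$.
\end{proof}

\section{Proof of Lemma \ref{L1}}\label{S5}

We use the following fact. At a local maximum of a ratio $u/\psi$ of positive
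functions, $\Delta u/u\le\Delta\psi/\psi$, and the reverse inequality holds at a
local minimum. Recall that $\Delta u/u=u^{p-1}-A$.

We begin with the bound of Keller and Osserman \cite{Ke,O}. Suppose that $A\le C_0$
on the closed unit ball. The function $\psi=(1-|z|^2)^{-2\sigma}\ge1$ satisfies
$\Delta\psi/\psi\le C\psi^{p-1}$. At the maximum of $u/\psi$ we thus have
$u^{p-1}\le(C_0+C)\psi^{p-1}$. Hence
\begin{equation}\label{KO}
u(0)\le(C_0+C)^\sigma .
\end{equation}

For (iii), scaling (\ref{KO}) gives $u\le CR^{-2\sigma}$ on $B(\xi_0,R/2)$. The
function $\psi=\sum_i\cosh(m(\xi-\xi_0)_i)$ satisfies
$\Delta\psi/\psi=m^2<\Delta u/u$. So $u/\psi$ attains its maximum over this ball on
the boundary, where $\psi\ge\cosh(mR/(2\sqrt d))$. This proves (iii).

For (i), put $r_0=r(\xi_0)$ and
\[
\hat u(z)=r_0^{-\sigma}u(\xi_0+r_0^{-1/2}z),\qquad
\hat A(z)=r_0^{-1}A(\xi_0+r_0^{-1/2}z).
\]
The pair $(\hat u,\hat A)$ solves (\ref{ueq}), and
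\begin{equation}\label{hatA}
|\hat A(z)-s-q\cdot z|\le B_2r_0^{-2}|z|^2,\qquad |s|+|q|^{2/3}=1-1/r_0,
\end{equation}
where $s=\hat A(0)$ and $q=\nabla\hat A(0)$. On any fixed ball, $\hat A$ and its
derivatives are bounded, and so is $\hat u$, by (\ref{KO}). Harnack's inequality for
the operator $\Delta+\hat A-\hat u^{p-1}$ shows that $g=\hat u/\hat u(0)\asymp1$ on
that ball. Schauder estimates for $\Delta g+\hat Ag=\hat u(0)^{p-1}g^p$ then bound
all derivatives of $g$ at $0$. This proves (i).

For (ii), choose $R_1$ so that the first Dirichlet eigenvalue of $-\Delta$ on a ball
of radius $R_1$ is $1/8$. Let $\psi$ be the positive eigenfunction with maximum $1$.
If $A\ge1/4$ on such a ball, then $u^{p-1}\ge1/8$ at the minimum of $u/\psi$. Hence
$u\ge8^{-\sigma}$ at the centre. By Harnack's inequality, it is therefore enough to
find such a ball at a bounded distance.

Suppose that $r_0\ge\Lambda_0\ge4$ and $s\ge-1/2$. By (\ref{hatA}), either
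$s\ge1/2$ or $|q|\ge1/8$. In both cases $s+q\cdot z\ge1/2$ on the ball of radius
$R_1$ centred at $(R_1+8)q/|q|$ (any direction will do if $q=0$). For $\Lambda_0$
large, (\ref{hatA}) gives $\hat A\ge1/4$ on this ball. So $\hat u(0)\ge c$.

It remains to treat (b) and (c) when $r_0\le\Lambda_0$. Here we use the variable
$\xi$. In case (c) the existence of the ball is clear. In case (b), choose the sign
of $e$ so that $e\cdot\nabla A(\xi_0)\ge0$. On $B(\xi_0+te,R_1)$ we have
\[
A\ge-\Lambda_0+\tfrac12bt^2-R_1\big(\Lambda_0^{3/2}+B_2(t+R_1)\big),
\]
which exceeds $1/4$ for a fixed large $t$. Finally, we take $R_*$ larger than all
the radii used.\qed

\section{Proof of Lemma \ref{L2}}\label{S6}

For $\psi>0$, write $[\psi]=|\Delta\psi|/\psi+|\nabla\psi|^2/\psi^2$. Then
$[\psi_1\psi_2]\le3([\psi_1]+[\psi_2])$, and $[\psi^k]\lesssim[\psi]$ for bounded
$k$.

\medskip\noindent{\bf Step 1. A slowly varying substitute for $r$.}
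For $T,T_1\ge1$, put
\[
H=T_1+A^6+T^6|\nabla A|^4,\qquad \tilde r=H^{1/6}.
\]
Then $\tilde r\asymp r$, with constants depending on $T$ and $T_1$. Moreover
$|A|\le\tilde r$ and $|\nabla A|^{2/3}\le\tilde r/T$, so that
$|\nabla A|/\tilde r\le r^{1/2}/T$. Differentiation gives
\[
\frac{|\nabla H|}H\le\frac{6r^{1/2}}T+\frac{C_T}{\tilde r},\qquad
\frac{|\Delta H|}H\le\frac{30\,r}{T^2}+\frac{C_T}{\tilde r},
\]
where $C_T$ depends only on $T$, $B$ and $d$. Since $\tilde r\ge T_1^{1/6}$ and
$r\ge1$, we can make $[\tilde r]/r$ as small as we wish, by choosing first $T$ and
then $T_1$ large. Likewise, $W=\exp(\zeta\jp{\xi-\xi_0})$ satisfies
$[W]\lesssim\zeta$ for $\zeta\le1$.

\medskip\noindent{\bf Step 2. Barriers.}
Let $1-c_0^p/2\le\beta<1$, and let $\psi>0$ satisfy
\begin{equation}\label{slow}
[\psi]\le(1-\beta)^2r/8 .
\end{equation}
By (\ref{ueq}),
\begin{align*}
\frac{\cL(\psi u^\beta)}{\psi u^\beta}
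&=-\frac{\Delta\psi}\psi-2\beta\frac{\nabla\psi}\psi\cdot\frac{\nabla u}u
+\beta(1-\beta)\frac{|\nabla u|^2}{u^2}+Q-\beta u^{p-1}-(1-\beta)A\\
&\ge-\frac{[\psi]}{1-\beta}+Q-u^{p-1}-(1-\beta)A .
\end{align*}
In $G\setminus G_+$ we have $-A\ge r/4$. In $G_+$ we have $A\le r$ and
$Q-u^{p-1}\ge c_0^pr\ge2(1-\beta)r$. Hence
\begin{equation}\label{barr}
\cL(\psi u^\beta)\ge\tfrac18(1-\beta)\,r\,\psi u^\beta\qquad\text{in }G .
\end{equation}
In case (b) we take $\Phi=Wu^\beta$, with $\zeta$ so small that $W$ satisfies
(\ref{slow}).

In case (a) we fix $\beta=1-c_0^p/2$. By Step 1, we can choose $T$, $T_1$ and
$\zeta$ so that all the functions $\psi_j=\tilde r^{m_j}W$ and
$\psi_j\tilde r^{-\beta\sigma}$ satisfy (\ref{slow}). Then
$\cL\psi_j\ge r\psi_j/8$ in $G\setminus G_+$, and $\cL\psi_j\ge-2r\psi_j$ in $G_+$.
By (\ref{hyp}), $\tilde r^{-\beta\sigma}u^\beta$ is bounded in $G$ and is at least
some $c_1>0$ in $G_+$. We take
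\[
\Phi=\sum_jc_j\psi_j\big(\tilde r^{-\beta\sigma}u^\beta+\kappa\big),\qquad
\kappa=(1-\beta)c_1/32 .
\]
In both cases, (\ref{barr}) shows that
\[
\cL\Phi\gtrsim r\Phi,\qquad \Phi\asymp\omega\,e^{\zeta|\xi-\xi_0|}.
\]

\medskip\noindent{\bf Step 3. Conclusion.}
Let $\mu=\max_{\overline G}|w|/\Phi$. If the maximum is attained on $\partial G$,
then $\mu\lesssim1$ by hypothesis. Otherwise, for one choice of sign,
$\pm w-\mu\Phi$ has an interior maximum equal to $0$. At that point
$\pm\cL w\ge\mu\cL\Phi\gtrsim\mu r\Phi$, and again $\mu\lesssim1$. Hence
$|w(\xi_0)|\lesssim\Phi(\xi_0)\lesssim\omega(\xi_0)$.\qed

\section{Proof of Lemma \ref{L3}}\label{S7}

(i) For large $R$, the first Dirichlet eigenvalue of $-\Delta-P$ on $B(0,R)$ is
negative. A small multiple of its eigenfunction is a subsolution, and a large
constant is a supersolution. So the Dirichlet problem has a positive solution. By
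Lemma \ref{L1}(i) and (ii), a subsequence converges as $R\to\infty$ to a positive
entire solution $U$.

The same lemma shows that every positive entire solution is $\lesssim r^\sigma$
everywhere and $\gtrsim r^\sigma$ where $P\ge-r/2$. The difference $w$ of two of them
is therefore polynomially bounded. It satisfies $\cL w=0$, with $Q$ as in
(\ref{diff0}), and (\ref{hyp}) holds. We apply Lemma \ref{L2}(a) on $B(0,R)$, with
$\omega$ an arbitrarily small constant and $R$ large. This gives $w(\xi_0)=0$ for
every $\xi_0$.

(ii) Hypothesis (\ref{hyp}) holds for $Q=pU^{p-1}$, so uniqueness follows as in (i).
The Dirichlet problem $Lg_R=f$ on $B(0,R)$ is uniquely solvable, by Lemma \ref{L2}
and the Fredholm alternative. Since
$\jp\xi^m\lesssim\jp{\xi_0}^me^{\zeta|\xi-\xi_0|}$, Lemma \ref{L2}(b) gives
$|g_R|\lesssim\jp\xi^mU^\beta$, uniformly in $R$. We let $R\to\infty$ to obtain $g$.
If $f>0$, then $g_R/U$ has no negative interior minimum, because $LU>0$. Hence
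$g\ge0$. At a zero of $g$ we would have $f=-\Delta g\le0$, so $g>0$.

(iii) By Lemma \ref{L1}, $|\nu^{(k)}|\lesssim\jp t^{k/2}\nu$ for all $t$, and
$\nu\lesssim e^{-c|t|^{3/2}}$ for $t\le0$. This gives the condition at $-\infty$.
Equation (\ref{PII}) has a formal solution $t^\sigma\sum_j\mathsf c_jt^{-3j}$ with
$\mathsf c_0=1$, since the terms of order $t^{\sigma+1-3j}$ express
$(p-1)\mathsf c_j$ through the earlier coefficients. Its truncation $v$ at $j=n$ has
residual $\cO(t^{\sigma-2-3n})$, and $v\asymp t^\sigma$ on some half-line
$[t_0,\infty)$. We apply (\ref{diff}) and Lemma \ref{L2}(a) on $(t_0,R)$, with
$\omega=r^{\sigma-3-3n}$ and $R$ large. This gives
$\nu-v=\cO(t^{\sigma-3-3n})$ for every $n$. All derivatives of $\nu$ are polynomially
bounded, so (\ref{interp}) shows that the series may be differentiated termwise.
Thus $\nu\in\cS^\sigma$.

Now let $f\in\cS^{m+1}$ and $g=M_0^{-1}f$. We claim that, for every $k$ and every
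$\beta<1$ close to $1$, $|g^{(k)}|$ is bounded by a polynomial times $\nu^\beta$. For
$k=0$ this is (ii). For $k=2$ it follows from the equation. For $k=1$ we apply
(\ref{interp}) on intervals of length $\jp t^{-1/2}$, on which $\nu$ varies by a
bounded factor. For $k\ge3$ we differentiate the equation. Since $\beta$ is
arbitrary, the decay of $\nu$ absorbs the polynomial as $t\to-\infty$.

As $t\to+\infty$, the potential $p\nu^{p-1}-t$ equals $t$ times a series in $t^{-3}$
with leading coefficient $p-1$. So $M_0g=f$ has a formal solution
$t^m\sum_jg_jt^{-3j}$. Lemma \ref{L2}(a) on $(t_0,R)$ and (\ref{interp}) show, as for
$\nu$, that this is an asymptotic series for $g$ which may be differentiated
termwise. Thus $g\in\cS^m$.\qed

\end{document}
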